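\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Every vertex operator algebra is semilocal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Mason proved that a vertex operator algebra $V$ is a direct sum of local
vertex operator algebras if $V_n=0$ for $n<-1$, or if its Jacobson radical is
solvable. They asked whether this is always so. We give a one-page proof that
needs neither hypothesis. It rests on one observation: for $a\in V_0$, the
generalized eigenspaces of $a(-1)$ are ideals. We also deduce their
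characterization of local vertex operator algebras, without Albert's structure
theory of power-associative algebras.
\end{abstract}

\section{Introduction}

A vertex operator algebra (VOA) $V$ is \emph{local} if it has a unique maximal
ideal, \emph{semilocal} if it is a finite direct sum of local VOAs, and
\emph{indecomposable} if it is not the direct sum of two nonzero ideals. Its
\emph{center} is $Z(V)=\ker L(-1)$. An algebra is \emph{power-associative} if each
element generates an associative subalgebra. Following \cite{DM}, we call such an
algebra \emph{local} if its nil radical (the largest ideal consisting of nilpotent
elements) has codimension one and is the unique maximal ideal.

\begin{theorem}\label{A}
Every vertex operator algebra is semilocal.
\end{theorem}

\begin{theorem}\label{B}
For every vertex operator algebra $V$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $V$ is local;
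\item[\rm(b)] $V$ is indecomposable;
\item[\rm(c)] $Z(V)$ is a local algebra under the product $a(-1)b$.
\end{itemize}
If $V_n=0$ for $n<-1$, they are also equivalent to:
\begin{itemize}
\item[\rm(d)] $V_0$ is a commutative, power-associative, local algebra under
$a*b=\frac12\bigl(a(-1)b+b(-1)a\bigr)$.
\end{itemize}
\end{theorem}

\paragraph{Previous results.}
Dong and Mason \cite[Theorem 1]{DM} proved Theorem~\ref{A} under either of two
hypotheses:
\begin{itemize}
\item[(i)] $V_n=0$ for $n<-1$;
\item[(ii)] the Jacobson radical $J(V)$, the intersection of the maximal ideals,
equals the solvable radical.
\end{itemize}
They proved Theorem~\ref{B} under hypothesis (i) \cite[Theorem 2]{DM}, and asked
whether all VOAs are semilocal.

Their proof in case (i) uses the isomorphism $Z(V)\cong\operatorname{End}_V(V)$,
the semisimplicity of $V/J(V)$, the power-associativity of $V_0$, the centrality
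of its idempotents, and a theorem of Albert on simple commutative
power-associative algebras. Case (ii) is a separate induction. It uses a further
radical, minimal ideals and their annihilators, and the lifting of idempotents
across a square-zero ideal.

Later, Mason \cite{M} showed that idempotents are central in any vertex ring.
Keene, Soltermann and Yamskulna \cite[\S2]{KSY} carried the equivalences over to
$\mathbb N$-graded semiconformal vertex algebras with countably many maximal
ideals, following the method of \cite{DM}. I know of no essentially different
proof of the Dong--Mason theorems, and of no earlier answer to their question.

\paragraph{What is new.}
Section~\ref{sec:A} replaces both arguments of \cite{DM} by one, which uses the
commutator formula and linear algebra and none of the ingredients just listed. It
also removes hypotheses (i) and (ii). Thus Theorem~\ref{A} answers the question of
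Dong and Mason, and the implication (b)$\Rightarrow$(a) is new in this generality.
The equivalence (b)$\Leftrightarrow$(c) was already known for all VOAs
\cite[Proposition 2.6]{DM}; we reprove it. No result of \cite{DM} is used below.

\paragraph{Related ideas.}
It is classical in Lie theory that an operator killed by a power of $\ad T$
preserves the generalized eigenspaces of $T$; see \cite[Chapter II]{J}. D'Andrea
\cite{D} obtained ideals of finite vertex algebras from generalized weight spaces
of Lie conformal algebras. For nonnegatively graded $V$, the stability assertion
in our Lemma is a special case of a lemma of Arakawa, Dai and Song
\cite[\S3.3]{ADS}, which says that the kernel of a localization map is a
submodule. They prove it with the same commutator and Li's filtration. Here we
filter by weight, so that any lower bound on the weights suffices, and we apply
the result to maximal ideals.

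\section{Conventions}

We use the standard definition of a VOA over $\C$ \cite[Chapter 3]{LL}. In
particular $V=\bigoplus_{n\in\Z}V_n$, where $V_n$ is the $n$-eigenspace of $L(0)$,
and
\[
\dim V_n<\infty,\qquad V_n=0\ \text{ for } n\ll0,\qquad 0\ne\vac\in V_0 .
\]
Write $Y(u,z)=\sum_n u(n)z^{-n-1}$. The operators $u(n)$ are the \emph{modes} of
$u$, and the $L(n)$ are the modes of the conformal vector. We use these basic
identities:
\begin{gather}
\vac(-1)=\mathrm{id},\qquad u(-1)\vac=u,\qquad u(i)\vac=0\quad(i\ge0),
\label{vac}\\
u(n)V_q\subseteq V_{p+q-n-1}\qquad(u\in V_p),\label{wt}\\
[u(m),v(n)]=\sum_{i\ge0}\binom mi\,(u(i)v)(m+n-i)\qquad\text{(a finite sum)},
\label{comm}\\
(L(-1)u)(n)=-n\,u(n-1).\label{der}
\end{gather}

An \emph{ideal} is a subspace $I$ stable under all modes of all elements of $V$.
It is graded, because it is stable under $L(0)$. It is two-sided, meaning that
$u(n)V\subseteq I$ for $u\in I$, by the skew-symmetry formula
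$Y(u,z)v=e^{zL(-1)}Y(v,-z)u$. By \eqref{vac}, it is proper exactly when
$\vac\notin I$.

Suppose $V=I\oplus K$ with $I,K$ nonzero ideals. Products between $I$ and $K$ lie
in $I\cap K=0$, so $V$ is the direct sum of the VOAs $I\cong V/K$ and
$K\cong V/I$. Both $I_0$ and $K_0$ are nonzero, since $\vac$ lies in neither $K$
nor $I$.

\section{Proof of Theorem~\ref{A}}\label{sec:A}

\begin{lemma}
Let $a\in V_0$. Then $V$ is the direct sum of the generalized eigenspaces of
$a(-1)$, and each of them is an ideal.
\end{lemma}

\begin{proof}
By \eqref{wt}, $a(-1)$ preserves each finite-dimensional space $V_q$. This gives
the direct sum.

Fix $\lambda\in\C$ and put $T=a(-1)-\lambda$. For $u\in V_p$ and $n\in\Z$, formula
\eqref{comm} gives
\[
[T,u(n)]=\sum_{i\ge0}(-1)^i\,(a(i)u)(n-1-i),
\qquad\text{where } a(i)u\in V_{p-1-i}.
\]
Iterating, $(\ad T)^j\,u(n)$ is a finite sum of modes of vectors of weight at most
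$p-j$. The weights of $V$ are bounded below, so $(\ad T)^r\,u(n)=0$ for some $r$.

On operators, left multiplication by $T$ is the sum of $\ad T$ and right
multiplication by $T$, and these two maps commute. So if $T^sv=0$, the binomial
theorem gives
\[
T^{r+s}\,u(n)v=\sum_{j=0}^{r+s}\binom{r+s}{j}
\bigl((\ad T)^j\,u(n)\bigr)\,T^{r+s-j}v=0,
\]
since in each term $j\ge r$ or $r+s-j\ge s$. Hence $u(n)$ preserves the
generalized $\lambda$-eigenspace of $a(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By induction on $\dim V_0$, every VOA is a finite direct sum of indecomposable
ones. So let $V$ be indecomposable. We show that it is local.

For $a\in V_0$, the Lemma shows that $a(-1)$ has a single eigenvalue $\chi(a)$.
Since
\[
\chi(a)=\frac{\tr\bigl(a(-1)|_{V_0}\bigr)}{\dim V_0},
\]
the map $\chi\colon V_0\to\C$ is linear, and $\chi(\vac)=1$.

If $\chi(a)\ne0$, then $a(-1)$ is invertible on $V_0$. Then $a(-1)b=\vac$ for some
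$b$, so $a$ lies in no proper ideal. As ideals are graded, every proper ideal is
therefore contained in the hyperplane
\[
\ker\chi\ \oplus\ \bigoplus_{n\ne0}V_n .
\]
The sum of all proper ideals lies in this hyperplane too. It is thus a proper
ideal, and hence the unique maximal ideal.
\end{proof}

This proves both parts of \cite[Theorem 1]{DM}.

\section{Proof of Theorem~\ref{B}}

We first check that the algebras in (c) and (d) are of the stated kinds. These
two facts are also in \cite{DM}.

\paragraph{$Z(V)$ is a commutative associative subalgebra of $V_0$.}
Let $a\in Z(V)$. By \eqref{der}, $a(i)=0$ for $i\ge0$. By \eqref{comm}, $a(-1)$
then commutes with every mode. In particular it preserves $Z(V)=\ker L(-1)$ and
$V_0=\ker L(0)$. So $Z(V)$ is closed under the product $ab=a(-1)b$, and
$a=a(-1)\vac\in V_0$. The vacuum is an identity element, and for $a,b,c\in Z(V)$,
\[
ab=a(-1)b(-1)\vac=b(-1)a(-1)\vac=ba,\qquad (ab)c=c(ab)=a(cb)=a(bc).
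\]

\paragraph{If $V_n=0$ for $n<-1$, then $(V_0,*)$ is power-associative.}
The product $*$ is commutative with identity $\vac$. Let $a\in V_0$. For $i\ge1$
we have $a(i)a\in V_{-i-1}=0$, so \eqref{comm} reads
\[
[a(m),a(n)]=(a(0)a)(m+n).
\]
The left side is antisymmetric in $m,n$ and the right side is symmetric, so both
vanish. Put $a^k=a(-1)^k\vac$ for $k\ge0$. Then
$a(i)a^k=a(-1)^ka(i)\vac=0$ for $i\ge0$. By \eqref{comm}, $a(-1)$ commutes with
$(a^k)(-1)$, whence
\[
(a^k)(-1)\,a^l=a(-1)^l\,(a^k)(-1)\vac=a^{k+l}.
\]
Thus $a^k*a^l=a^{k+l}$ for all $k,l\ge0$. This is power-associativity, and it
shows that the $a^k$ are the powers of $a$ under $*$.

\paragraph{Each of (a), (c), (d) implies (b).}
Suppose $V=I\oplus K$ with $I,K$ nonzero ideals. Let $A$ be $V$, $Z(V)$ or
$(V_0,*)$. Since $L(-1)$ and $L(0)$ preserve $I$ and $K$,
\[
A=(A\cap I)\oplus(A\cap K).
\]
Each summand is an ideal of $A$ not containing $\vac$, so it lies in a maximal
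ideal of $A$ by Zorn's lemma. No proper ideal contains both summands. Hence $A$
has at least two maximal ideals.

\medskip
For the converses, assume (b), and let $\chi$ be as in Section~\ref{sec:A}. For
$a\in V_0$, the operator $a(-1)|_{V_0}$ is nilpotent if $\chi(a)=0$ and invertible
otherwise.

\paragraph{(b) implies (a).}
This was shown in Section~\ref{sec:A}.

\paragraph{(b) implies (c).}
For $a\in Z(V)$, multiplication by $a$ on $Z(V)$ is a restriction of
$a(-1)|_{V_0}$. So every element of the finite-dimensional commutative algebra
$Z(V)$ is nilpotent or invertible, and $Z(V)$ is local.

\paragraph{(b) implies (d) when $V_n=0$ for $n<-1$.}
Since $a^k=a(-1)^k\vac$, the nilpotent elements of $(V_0,*)$ are exactly the
elements of the hyperplane $N=\ker\chi$. The square of a nilpotent element is
nilpotent, so for $a,b\in N$,
\[
2\,a*b=(a+b)^2-a^2-b^2\in N .
\]
As $V_0=\C\vac\oplus N$, it follows that $N$ is an ideal. It is therefore the nil
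radical, and it has codimension one.

If $a\notin N$, expand $(a(-1)-\chi(a))^d\,\vac=0$, where $d=\dim V_0$. Since
$\chi(a)\ne0$, this expresses $\vac$ as a linear combination of
$a,a^2,\dots,a^d$. So $a$ lies in no proper ideal of $(V_0,*)$, and $N$ is the
unique maximal ideal. \qed

\section{Lifting idempotents}

Dong and Mason also put their question in another form \cite[Section 4]{DM}: do
the idempotents of $Z(V/J(V))$ lift to $Z(V)$? They do, and $J(V)$ may be replaced
by any proper ideal.

\begin{corollary}
Let $I$ be a proper ideal of a VOA $V$. Every idempotent of $Z(V/I)$ is the image
of an idempotent of $Z(V)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{A}, $V=V^1\oplus\dots\oplus V^k$ with each $V^j$ local. The vacuum
vectors $e_j$ of the $V^j$ are orthogonal idempotents of $Z(V)$, and $e_j(-1)$ is
the projection onto $V^j$. These projections preserve $I$, so
$V/I=\bigoplus_j V^j/(I\cap V^j)$. Each nonzero summand is a quotient of a local
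VOA, and so is local. By Theorem~\ref{B} its center is local, so the only
idempotents of that center are $0$ and the image of $e_j$. Hence every idempotent
of $Z(V/I)$ is the image of a sum of some of the $e_j$.
\end{proof}

\end{document}
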